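\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Germ-optimal packings in dimensions 1, 2, 8, and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Landau, Landau, Pommersheim, Propp and Russell ordered sets of natural numbers by the germs of their generating functions at $1^-$. They proved that a maximal set avoiding a finite set $D$ of distances, if there is one, is eventually periodic. We show that a maximum always exists, that its eventual period is at most $2^{\max D}$, and that exponentially long periods occur. We then prove that in dimensions 2, 8, and 24 the hexagonal, $E_8$, and Leech lattices dominate all sphere packings in the corresponding Gaussian germ order. Every packing not congruent to the lattice falls short of it by a positive whole number of spheres, or by infinitely many. This proves all three conjectures of those authors and extends the two planar ones to dimensions 8 and 24.
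\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study two problems in which density is too coarse to single out a best solution. In the first, $D$ is a nonempty finite set of positive integers with largest element $\|D\|$, and one looks for a large set $S\subseteq\NN=\{0,1,2,\dots\}$ that is \emph{$D$-avoiding}, meaning that $S-S$ is disjoint from $D$. In the second, $d$ is 2, 8, or 24, and $\Lambda\subset\RR^d$ is the hexagonal, $E_8$, or Leech lattice, scaled to have covolume 1. Its shortest nonzero vectors have length $r=(4/3)^{1/4}$, $\sqrt2$, or $2$, and one looks for a large \emph{packing}, meaning a set $S\subset\RR^d$ whose distinct points are at distance at least $r$. An image of $\Lambda$ under an isometry will be called a \emph{copy} of $\Lambda$.

For example, one can delete a point of $\Lambda$, or pull two halves of $\Lambda$ slightly apart, without changing the density. To detect such losses we count points with weights that tend to 1. Put
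\[
S_q=\sum_{n\in S}q^n\quad(S\subseteq\NN),\qquad\qquad
S_s=\sum_{x\in S}e^{-|x|^2/s^2}\quad(S\subset\RR^d).
\]

\begin{defn}
A set $S$ \emph{dominates} $S'$ in the \emph{germ order} if $S_q\ge S'_q$ for all $q<1$ close enough to $1$ (in the first problem), or $S_s\ge S'_s$ for all large enough $s$ (in the second). A \emph{winner} is a $D$-avoiding set, or a packing, that dominates all the others.
\end{defn}

The order on subsets of $\NN$ comes from Propp [Pr1] and from Abrams, Landau, Landau, Pommersheim, Propp and Russell [Ab]. It is only a partial order. The main theorem of [Ab] (Theorem 7) says that a maximal $D$-avoiding set must be eventually periodic. It leaves open whether there is such a set, and Conjecture 2 of [Ab] asserts that every $D$ has a winner.

We prove that conjecture in a uniform form (Theorem~\ref{thm:exist}). One set is the unique maximizer of $S_q$ on a whole interval $q_0<q<1$, and its preperiod and period add up to at most $2^{\|D\|}$. The proof is short once the problem is recognized as a Markov decision problem, and the argument is Blackwell's [Bl]. We then show (Theorem~\ref{thm:long}) that the bound is sharp up to a constant factor in the exponent. This also bears on the classical problem of maximizing density. There the optimum is attained by a periodic set [CG], whose period can be taken to be at most $\|D\|2^{\|D\|}$ [Ca]. For our sets $D$, every periodic set of optimal density has exponentially long period.

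Most of the paper concerns sphere packings, which were the motivation for [Ab]. Define the \emph{deficiency} of a packing by
\[
\delta(S)=\liminf_{s\to\infty}\delta_s(S),\qquad \delta_s(S)=\Lambda_s-S_s .
\]
Conjectures 16 and 17 of [Ab] assert that, for $d=2$, a packing that is not a copy of $\Lambda$ has $\delta(S)>0$, and indeed $\delta(S)\ge1$. (That copies have deficiency 0 is credited there to Cohn. See also [Pr2], a lecture on disk packing based on work with Cohn and Tamuz.) We prove more, in all three dimensions (Theorem~\ref{thm:gap}): \emph{the lower limit is a limit, it belongs to $\NN\cup\{\infty\}$, and it vanishes only for copies of $\Lambda$.} It follows that the winners are exactly the copies of $\Lambda$ that contain the origin.

The optimal density in dimensions 8 and 24 was found by Viazovska [Vi] and by Cohn, Kumar, Miller, Radchenko and Viazovska [CKMRV], using the bound of Cohn and Elkies [CE]. Those papers give uniqueness among periodic packings. B\"or\"oczky, Radchenko and Ramos [BRR] showed that a packing of nearly optimal density resembles $\Lambda$ in most places, and Cohen, Cohn and Viazovska [CCV] recently proved uniqueness among isometry-invariant point processes. These results do not detect defects of density zero, whereas Theorem~\ref{thm:gap} applies to each individual packing. Its proof bounds local distortion by a local energy, a strategy familiar from work on crystallization such as [Th].

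\section{Basic Facts}\label{sec:facts}

We collect here the known results that will be used. Only the first is needed for subsets of $\NN$.

\begin{enumerate}
\item\label{f:density}
If $S\subseteq\NN$ is eventually periodic, then $(1-q)S_q$ tends to the density of $S$ as $q\to1^-$.

\item\label{f:poisson}
If $L=Q(a+\Lambda)$ with $Q\in O(d)$, then Poisson summation gives
\[
L_s=(\pi s^2)^{d/2}\sum_{\xi\in\Lambda^*}e^{-\pi^2s^2|\xi|^2}\cos(2\pi\,\xi\cdot a).
\]
Hence $L_s=\int e^{-|x|^2/s^2}dx+o(1)$ as $s\to\infty$. Also $L_s\le\Lambda_s$, with equality iff $0\in L$.

\item\label{f:full}
Let $B(x,R)$ denote a closed ball. For packings $S,S'$, let $\dist_{x,R}(S,S')$ be the least $t\geq0$ such that every point of either set lying in $B(x,R)$ is within $t$ of the other set. Say that $S_n\to S$ if $\dist_{0,R}(S_n,S)\to0$ for all $R$. Call a packing {\bf full} if every point of $\RR^d$ is within $r$ of it. Every packing lies in a full one, and every sequence of full packings has a subsequence converging to a full packing.

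\item\label{f:lattice}
(See [CS], Chapters 4, 10, 12, 16 and 23.) The lattice $\Lambda$ is full and is generated by its set $\Phi$ of vectors of length $r$. Let $\Gamma\subset O(d)$ be its finite automorphism group. For $d=8,24$, it is up to isometry the only even unimodular lattice in $\RR^d$ with no nonzero vector shorter than $r$, and $\Gamma$ is transitive on $\Phi$ and on the vectors of squared length $2r^2$. In these two dimensions, in the usual coordinates, $\Phi$ contains
\[
\Phi_0=\{(r/\sqrt2)(\pm e_i\pm e_j): i\ne j\}.
\]
For $d=24$ every other vector of $\Phi$ is $a/\sqrt8$, where $a$ has shape $(\pm2^8,0^{16})$ or $(\pm3,\pm1^{23})$.

\item\label{f:voronoi}
(See [FT], Chapter III.) For $d=2$, the Voronoi cell $V_x$ of a point $x$ in a packing has area at least 1. Equality holds only if $V_x$ is a regular hexagon with center $x$ and inradius $r/2$.

\item\label{f:magic}
(See [Vi], Theorems 3 and 4 and their proofs, and [CKMRV], Sections 2--4.) Write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. For $d=8,24$ there is a real radial Schwartz function $f$ with $f(0)=\hat f(0)=1$ and $\hat f\ge0$ that has the following properties. For $|x|\ge r$ we have $f(x)\le0$, with equality iff $|x|^2\in2\ZZ$, and the root at $|x|=r$ is simple. The function $\hat f$ vanishes on $\Lambda\setminus\{0\}$ and is a real analytic function of $|\xi|>0$. For $|\xi|>r$,
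\[
\hat f(\xi)=\sin^2(\pi|\xi|^2/2)\,J(|\xi|^2),\qquad
J(u)=\int_0^\infty\Psi(t)e^{-\pi ut}\,dt,
\]
where $\Psi$ is continuous, nonnegative, and not identically zero.
\end{enumerate}

\section{Structure of winners: Existence}\label{sec:exist}

\begin{thm}\label{thm:exist}
For every $D$ there are a $D$-avoiding set $W$ and a number $q_0<1$ such that $S_q<W_q$ for every $D$-avoiding set $S\ne W$ and every $q\in(q_0,1)$. In particular $W$ is the winner. It is eventually periodic, and its preperiod and period add up to at most $2^{\|D\|}$.
\end{thm}

Identify sets with bit strings, and let $m=\|D\|$. A {\bf state} is a $D$-avoiding string of length $m$. Whenever $v$ is a state and $b$ is a bit for which $vb$ is $D$-avoiding, draw an edge labeled $b$ from $v$ to the state formed by the last $m$ bits of $vb$. Every state has an outgoing edge labeled 0, and the $D$-avoiding sets are exactly the label sequences of infinite paths from $0^m$.

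A {\bf rule} $\pi$ chooses one outgoing edge at each state. Following $\pi$ from $v$ produces an eventually periodic label sequence, so its generating function $F_\pi(v,q)$ is rational in $q$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $0<q<1$, let $V(v,q)$ be the supremum of $\sum b_nq^n$ over the label sequences of paths from $v$. Then $V(v,q)$ is the maximum of $b+qV(v',q)$ over the edges $v\xrightarrow{b}v'$. If $\pi$ chooses a maximizing edge at each state, iterating this identity shows that $F_\pi(\cdot,q)=V(\cdot,q)$. There are finitely many rules, so a single rule $\pi$ has this property along a sequence $q_j\to1^-$.

For each edge $e=(v\xrightarrow{b}v')$ define the rational function
\[
\sigma_e(q)=F_\pi(v,q)-b-qF_\pi(v',q).
\]
It is nonnegative at each $q_j$. If $\pi$ chooses $e$, it is identically zero. Otherwise the edge chosen at $v$ has label $1-b$, so $\sigma_e(0)=1-2b\ne0$. Then $\sigma_e$ has finitely many zeros, and is therefore positive on an interval $(q_0,1)$. One $q_0$ serves for all edges.

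Let $W$ be the set obtained by following $\pi$ from $0^m$. If $S$ corresponds to the path $e_0,e_1,\dots$, then telescoping gives
\[
W_q-S_q=\sum_{n\ge0}q^n\sigma_{e_n}(q).
\]
For $S\ne W$ some $e_n$ is not chosen by $\pi$, so the sum is positive on $(q_0,1)$. Finally, the path of $W$ repeats a state within $2^m$ steps, and is periodic from the first visit to that state.
\end{proof}

\section{Some winners with long periods}\label{sec:long}

\begin{thm}\label{thm:long}
There is an integer $M$ with the following property. For every $n\ge4$ not divisible by $3$, there is a set $D$ with $\|D\|<(n+1)M$ such that every periodic $D$-avoiding subset of $\ZZ$ of maximum density has least period at least $n2^n$. The eventual period of the winner for $D$ is also at least $n2^n$.
\end{thm}

Together with Theorem~\ref{thm:exist}, this shows that the longest eventual period of a winner with $\|D\|\le N$ is $2^{\Theta(N)}$.

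We first describe a binary counter using only constraints on pairs of letters, and then turn those constraints into distances. A {\bf letter} is an element $a=(\phi,m,t,b,c)$ of $\Sigma=(\ZZ/3\ZZ)\times\{0,1\}^4$, and $\phi$ is its {\bf phase}. For $1\le k\le n$ define $R_k\subseteq\Sigma^2$ as follows. If $3\mid k$, then $R_k=\Sigma^2$. Otherwise $(a,a')\in R_k$ iff $\phi'=\phi+k$ and
\begin{align*}
&tt'=0 &&\text{if } k<n,\\
&t'=m\oplus m'\ \text{ and }\ c'=\max(t',bc) &&\text{if } k=1,\\
&m'=1-m\ \text{ and }\ b'=b\oplus c &&\text{if } k=n,
\end{align*}
where $\oplus$ is addition mod 2. A word $(a_i)_{i\in\ZZ}$ is {\bf legal} if $(a_i,a_{i+k})\in R_k$ for all $i$ and all $1\le k\le n$.

\begin{lem}\label{lem:counter}
There is a periodic legal word, and every period of a legal word is a multiple of $n2^n$.
\end{lem}

\begin{proof}
In a legal word $m_{i+n}=1-m_i$, so $t_i=m_{i-1}\oplus m_i$ has period $n$ and is not identically zero. We cannot have $t_i=t_{i+k}=1$ with $0<k<n$, since then also $t_{i+n}=1$, and one of $k$, $n-k$ is not divisible by 3. So after a shift, $t$ is the indicator of $n\ZZ$.

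The conditions on $b$ and $c$ now say that the numbers $N_j=\sum_{i=0}^{n-1}b_{jn+i}2^i$ satisfy $N_{j+1}\equiv N_j+1\pmod{2^n}$, the $c_i$ being the carries. This gives the second claim. Conversely, such a counter, with $\phi_i\equiv i\pmod3$ and $m_i\equiv\lfloor i/n\rfloor\pmod2$, is a periodic legal word.
\end{proof}

We use the standard device of coding letters by a Sidon set. Fix a bijection $\alpha:\Sigma\to\{1,4,\dots,4^{47}\}$, so that a sum of at most three values of $\alpha$ determines the multiset of letters involved. Let $M=10\cdot4^{47}$, and let $D$ consist of all positive integers up to $nM+M/2$ except the numbers
\[
kM+\alpha(a')-\alpha(a),\qquad 1\le k\le n,\quad (a,a')\in R_k.
\]
Each exception is at distance less than $M/10$ from its $kM$.

The {\bf code} of a word is the set $\{iM+\alpha(a_i):i\in\ZZ\}$, which has density $1/M$. The code is $D$-avoiding iff the word is legal. Indeed, points with indices more than $n$ apart differ by more than $\|D\|$, a nonzero difference $\alpha(a')-\alpha(a)$ determines $(a,a')$, and each $R_k$ contains either all or none of the pairs $(a,a)$.

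\begin{lem}\label{lem:decode}
A periodic $D$-avoiding set $T\subset\ZZ$ of density at least $1/M$ is, up to translation and reflection, the code of a legal word.
\end{lem}

\begin{proof}
A gap between consecutive elements of $T$ is either {\bf long}, meaning greater than $1.9M$, or {\bf short}, meaning equal to $M+\alpha(v)-\alpha(u)$ for a unique pair $(u,v)\in R_1$, its label.

Suppose two consecutive gaps are short, with labels $(u,v)$ and $(u',v')$. Their sum must be $2M+\alpha(y)-\alpha(x)$ with $(x,y)\in R_2$. Thus $\{v,v',x\}=\{u,u',y\}$ as multisets, and $x\ne y$. If $x=u$, then $v=u'$, since $v'\ne u'$; call such a junction forward. If $x=u'$, then similarly $v'=u$; call it backward.

Three consecutive short gaps cannot have one junction of each kind. Their labels would be $(u,v),(v,z),(u',v)$ or $(v,z),(u,v),(v,z')$, so their sum would be
\[
3M+\alpha(v)+\alpha(z)-\alpha(u)-\alpha(u')
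\quad\text{or}\quad
3M+\alpha(z)+\alpha(z')-\alpha(u)-\alpha(v).
\]
In either case the letters with a plus sign have different phases from those with a minus sign. Nothing cancels, so the sum is not of the form $3M+\alpha(y)-\alpha(x)$, and it belongs to $D$.

Hence the points along a run of short gaps have the form $\text{const}+iM\pm\alpha(a_i)$, with a fixed sign. In particular a run of $j\ge0$ short gaps has length greater than $jM-M/10$, and together with a following long gap it has length greater than $(j+1)M$. If $T$ had a long gap, a period of $T$ would split into such blocks, and the mean gap would exceed $M$. So all gaps are short, and $T$ or $-T$ is a translate of a code. Its word is legal because $T$ is $D$-avoiding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By the two lemmas, the maximum density of a periodic $D$-avoiding set is $1/M$, and up to symmetry it is attained only by codes of legal words. The gaps of such a code determine its letters. So the number of points in a period of the code is a period of the word, and is at least $n2^n$.

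The winner dominates the part of a periodic code lying in $\NN$, so its density is at least $1/M$ by fact~(\ref{f:density}). Its periodic tail extends to a periodic $D$-avoiding subset of $\ZZ$, to which the preceding paragraph applies.
\end{proof}

\section{Sphere packings: The efficiency gap}\label{sec:spheres}

\begin{thm}\label{thm:gap}
Let $d\in\{2,8,24\}$. For every packing $S\subset\RR^d$, the limit $\delta(S)=\lim_{s\to\infty}\delta_s(S)$ exists in $\NN\cup\{\infty\}$, and $\delta(S)=0$ iff $S$ is a copy of $\Lambda$.

If $\delta(S)$ is finite, there are a copy $L$ of $\Lambda$, finite sets $A\subset L$ and $A'\subset S$ with $|A|-|A'|=\delta(S)$, and a bijection $L\setminus A\to S\setminus A'$ whose displacement tends to $0$ at infinity.
\end{thm}

Every value in $\NN\cup\{\infty\}$ occurs, as one sees by deleting points from $\Lambda$. Rescaling space only reparametrizes $s$, so the case $d=2$ contains Conjectures 16 and 17 of [Ab]. The theorem and fact~(\ref{f:poisson}) give

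\begin{cor}
In dimensions $2$, $8$, and $24$, the winners are exactly the lattices $Q\Lambda$ with $Q\in O(d)$.
\end{cor}

We will attach to each point of $S$ a number measuring how far $S$ is from a copy of $\Lambda$ nearby. Proposition~\ref{prop:lower} shows that the deficiency is at least a constant times the sum of these numbers. Proposition~\ref{prop:integer} shows that if the sum is finite, then the deficiency is an integer.

Until the proof of the theorem, $S$ is a full packing. The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line.

\subsection{Distortion}

Fix a basis $b_1,\dots,b_d$ of $\Lambda$ and a radius $\rho\ge8(r+d)$ with all $|b_i|\le\rho/4$. The {\bf distortion} at $x\in S$ is
\[
\eps(x)=\min_{Q\in O(d)}\dist_{x,\rho}(S,\,x+Q\Lambda)\le r.
\]
A minimizing $Q$ is a {\bf frame} at $x$. If $Q$ is a frame, so is $Q\gamma$ for each $\gamma\in\Gamma$.

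\begin{lem}\label{lem:frames}
Let $Q$ be a frame at $x\in S$.
\begin{enumerate}
\item[(a)] If $Q'$ is a frame at $y\in S\cap B(x,\rho/4)$, then $\|Q'-Q\gamma\|\le C(\eps(x)+\eps(y))$ for some $\gamma\in\Gamma$.
\item[(b)] For $R\ge1$,
\[
\dist_{x,R}(S,\,x+Q\Lambda)\le CR^2\max\{\eps(y):y\in S\cap B(x,R+r)\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\eta=\eps(x)+\eps(y)$. The point $y+Q'b_i$ is within $\eps(y)$ of a point of $S\cap B(x,\rho)$. That point and $y$ are both within $\eps(x)$ of $x+Q\Lambda$. So $Q^{-1}Q'b_i$ is within $2\eta$ of $\Lambda$, and $Q^{-1}Q'$ is within $C\eta$ of a linear map $\gamma$ with $\gamma\Lambda\subseteq\Lambda$. Such maps form a closed discrete set and $O(d)$ is compact. Hence if $\eta\le c$, then $\gamma$ is orthogonal and lies in $\Gamma$. For $\eta>c$ the claim is trivial.

(b) Let $\eta$ be the maximum in the statement, let $L=x+Q\Lambda$, and let $z\in B(x,R)$. By fullness we can follow the segment from $x$ to $z$ with points $x=x_0,\dots,x_n$ of $S\cap B(x,R+r)$, where $n\le2R$, $|x_{j+1}-x_j|\le2r+1$, and $|x_n-z|\le r$. By (a) there are frames $Q_j$ at $x_j$ with $Q_0=Q$ and $\|Q_{j+1}-Q_j\|\le C\eta$, so that $\|Q_j-Q\|\le CR\eta$. Each step $x_{j+1}-x_j$ is within $\eta$ of $Q_j\Lambda$, hence within $CR\eta$ of $Q\Lambda$. So a point $y\in L$ nearest to $x_n$ satisfies $|y-x_n|\le\min(r,CR^2\eta)$.

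Consequently $y+Q\lambda$ and $x_n+Q_n\lambda$ are within $CR^2\eta$ of each other for all $\lambda\in\Lambda\cap B(0,2r)$. If $z\in L$, then $z$ is a point of the first kind, and each point of the second kind is within $\eta$ of $S$. If $z\in S$, then $z$ is within $\eta$ of a point of the second kind. The bound follows in both cases.
\end{proof}

\subsection{Energy}

For $d=2$, the {\bf energy} of $x\in S$ is $\En(x)=\operatorname{area}(V_x)-1$. For $d=8,24$ we need a local form of the Cohn--Elkies bound, which we get from a square root of the function $f$ in fact~(\ref{f:magic}).

\begin{lem}\label{lem:root}
There is a real radial Schwartz function $g$ with $g*g=f$ and $\int g=1$.
\end{lem}

\begin{proof}
As a function of $|\xi|>0$, $\hat f$ is analytic and its zeros have even order, so it has a real analytic square root $\hat g$. We take the root that is positive near the origin. Since $\hat f(0)=1$, it is smooth on $\RR^d$, and $\hat g(0)=1$. For $u=|\xi|^2>r^2$ it equals $\pm\sin(\pi u/2)\sqrt{J(u)}$, with a fixed sign.

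The function $J$ is positive and decreasing, and $J(|\xi|^2)=\hat f(\xi)$ when $|\xi|^2$ is a large odd integer. So $J$ decays faster than every power of $u$. The ratio $|J^{(k)}(u)|/J(u)$ is the mean of $(\pi t)^k$ for the probability measure proportional to $\Psi(t)e^{-\pi ut}dt$. Its derivative in $u$ is minus the covariance of the increasing functions $(\pi t)^k$ and $\pi t$, so it is nonincreasing. Every derivative of $\sqrt J$ is $\sqrt J$ times a polynomial in the ratios $J^{(k)}/J$, and therefore also decays rapidly. Thus $\hat g$ is a Schwartz function, and so is $g$.
\end{proof}

For $d=8,24$, and for $z\in\RR^d$ and $x\in S$, define
\[
G(z)=\sum_{y\in S}g(z-y)-1,\qquad
p(x)=-\sum_{y\in S\setminus\{x\}}f(x-y),
\]
and let the {\bf energy} of $x$ be
\[
\En(x)=p(x)+\int_{B(x,r)}G(z)^2\,dz.
\]
Note that
\begin{equation}\label{eq:gG}
(g*G)(z)=\sum_{y\in S}f(z-y)-1,\qquad\text{so}\qquad (g*G)(x)=-p(x)\quad(x\in S).
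\end{equation}
If $S$ is a copy of $\Lambda$, then $G\equiv0$ by Poisson summation. In general $|G|\le C$ and $p\ge0$, and in all three dimensions $0\le\En\le C$. The energy is continuous: if $S_n\to S$ and $x_n\in S_n$ tends to $x$, then the energy of $x_n$ in $S_n$ tends to that of $x$ in $S$. This follows from the rapid decay of $f$ and $g$, or for $d=2$ from the inclusion $V_x\subseteq B(x,r)$.

\begin{lem}\label{lem:energy}
\textup{(a)} If $\En$ vanishes on $S$, then $S$ is a copy of $\Lambda$.

\textup{(b)} If $x,y\in S$ and $r\le|x-y|\le1.1r$, then $|x-y|-r\le C\En(x)$.
\end{lem}

\begin{proof}
Let $d=2$. Suppose $\En(x)=0$. Then $V_x$ is a regular hexagon by fact~(\ref{f:voronoi}), and the six reflections of $x$ in its sides belong to $S$. All further points of $S$ are then at distance at least $\sqrt3\,r$ from $x$. If one of the six also has energy zero, its cell is a translate of $V_x$. This proves (a).

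For (b) we may assume that $\En(x)$ is smaller than a suitable constant. By compactness and the preceding paragraph, $S\cap B(x,1.5r)$ then consists of $x$ and six points close to the vertices of a regular hexagon of circumradius $r$ about $x$. If their distances from $x$ are $r+t_i$, then $V_x$ is a nearly regular hexagon with sides at distances $(r+t_i)/2$ from $x$. Moving each side parallel to itself to distance $r/2$ lowers the area by at least $c\sum t_i$. The result is a hexagon circumscribed about a circle of radius $r/2$, so it has area at least 1. Hence $\En(x)\ge c\sum t_i$.

Now let $d=8$ or $24$. Part (b) holds because $\En(x)\ge-f(x-y)$ and the only root of $f$ in $[r,1.1r]$ is the simple root $r$. For (a) we adapt [CE, Section 8]. Assume $0\in S$. Since $p\equiv0$, all squared distances in $S$ are even integers. Since $S$ spans $\RR^d$, it generates an even integral lattice $\Lambda'$, whose covolume is at least 1. Also $G\equiv0$ by fullness, and integrating $G$ over large balls shows that $S$ has density 1. So $\Lambda'$ is unimodular.

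If $v\in\Lambda'$ had $0<|v|<r$, then $S$ and $S+v$ would be disjoint subsets of $\Lambda'$, each of density 1, which is impossible. So $\Lambda'$ is a copy of $\Lambda$. Finally, at a point $z\in\Lambda'\setminus S$ equation~\eqref{eq:gG} would read $0=-1$. Thus $S=\Lambda'$.
\end{proof}

\subsection{Rigidity}

We need the energy to bound the distortion linearly. This rests on a first-order rigidity property of $\Lambda$. Rigidity of this kind for kissing configurations is studied in [CJKT]; we prove directly the version we need.

For a finite set $K\subset\Lambda$ and a map $u:K\to\RR^d$, write
\[
[\lambda,\mu]=(u(\lambda)-u(\mu))\cdot(\lambda-\mu).
\]
Call $u$ a {\bf flex} if $[\lambda,\mu]=0$ whenever $|\lambda-\mu|=r$. It is {\bf trivial} if $u(\lambda)=T\lambda+a$ with $T$ skew-symmetric. Call $K$ {\bf rigid} if all its flexes are trivial. By linear algebra, if $[\lambda,\mu]=0$ for all pairs from a set that affinely spans $\RR^d$, then $u$ is trivial on that set, and $T$ and $a$ are uniquely determined.

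\begin{lem}\label{lem:rigid}
Every finite subset of $\Lambda$ is contained in a finite rigid set.
\end{lem}

\begin{proof}
We first show that the star $K_0=\{0\}\cup\Phi$ is rigid. Let $u$ be a flex of it. If $\lambda+\lambda'=\mu+\mu'$, then expanding gives
\begin{equation}\label{eq:par}
[\lambda,\lambda']+[\mu,\mu']=[\lambda,\mu]+[\lambda,\mu']+[\lambda',\mu]+[\lambda',\mu'].
\end{equation}

We claim that $[v,v']=0$ whenever $v,v'\in\Phi$ and $v\cdot v'$ is an integer multiple of $r^2/2$. For positive multiples this is immediate. For negative multiples we have $v+v'\in K_0$, and we apply \eqref{eq:par} to the pairs $v,v'$ and $0,v+v'$.

The case $v\cdot v'=0$ occurs only for $d=8,24$. The vector $v+v'$ is then $\Gamma$-equivalent to $\sqrt2\,re_1$, so $\Phi_0$ shows that it is the sum of at least three different unordered pairs from $\Phi$. If $\{\lambda,\lambda'\}$ and $\{\mu,\mu'\}$ are two of these pairs, then $\mu\cdot(\lambda+\lambda')=r^2$. Distinct vectors of $\Phi$ have inner product at most $r^2/2$, so $\mu\cdot\lambda=\mu\cdot\lambda'=r^2/2$, and likewise for $\mu'$. Now \eqref{eq:par} gives $[\lambda,\lambda']=-[\mu,\mu']$. With three pairs, this forces all these numbers to vanish, proving the claim.

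For $d=2,8$ the claim covers all pairs, so $u$ is trivial. For $d=24$ it covers the pairs with even inner product, including all pairs from $\Phi_0$. After subtracting a trivial flex we may assume that $u=0$ on $\{0\}\cup\Phi_0$. Let $v=a/\sqrt8\in\Phi\setminus\Phi_0$. Then $u(v)$ is orthogonal to $v$, and to $\pm e_i\pm e_j$ whenever $\pm a_i\pm a_j\equiv0\pmod4$ with the same signs.

If $a$ has shape $(\pm2^8,0^{16})$, this congruence holds whenever $i$ and $j$ are both inside or both outside the support of $a$, so $u(v)=0$. If $a$ has shape $(\pm3,\pm1^{23})$, choose signs $\chi_i$ with $\chi_ia_i\equiv1\pmod4$. Then $u(v)$ is orthogonal to every $\chi_ie_i-\chi_je_j$, so it is a multiple of $\chi$. Since $\chi\cdot a=23-3\ne0$, again $u(v)=0$. Thus $K_0$ is rigid.

For $v\in\Phi$, the stars $K_0$ and $v+K_0$ share $0$, $v$, and all $v'\in\Phi$ with $v\cdot v'=r^2/2$. These points affinely span $\RR^d$. This is clear for $d=2$; otherwise we may take $v$ proportional to $e_1+e_2$, and use $v'$ proportional to $e_1\pm e_j$ and $e_2\pm e_j$ for $j\ge3$. So a flex of the two stars is given by the same trivial flex on each. Hence the union of the stars centered at a finite set connected by steps in $\Phi$ is rigid. Since $\Phi$ generates $\Lambda$, the lemma follows.
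\end{proof}

\begin{lem}\label{lem:coercive}
There is a radius $R_0$, depending only on $d$, such that
\[
\eps(x)\le C\sum_{y\in S\cap B(x,R_0)}\En(y)\qquad\text{for all }x\in S.
\]
\end{lem}

\begin{proof}
Assume $x=0$, and write $\eta$ for the sum. Choose a rigid set $K$ and a radius $R$ with $\Lambda\cap B(0,\rho+r)\subseteq K\subset B(0,R)$. Let $t<r/20$ be a small positive constant.

There are $R_0\ge R+r$ and $\eta_0>0$ such that $\eta\le\eta_0$ implies $\dist_{0,R}(S,Q\Lambda)\le t$ for some $Q\in O(d)$. Otherwise a limit of counterexamples with $R_0\to\infty$ and $\eta_0\to0$ would contradict Lemma~\ref{lem:energy}(a). If $\eta>\eta_0$ the lemma is trivial, so suppose $\eta\le\eta_0$. For $\lambda\in K$ let $P(\lambda)$ be the point of $S$ within $t$ of $Q\lambda$. By Lemma~\ref{lem:energy}(b),
\[
0\le|P(\lambda)-P(\mu)|^2-r^2\le C\eta\qquad\text{whenever }|\lambda-\mu|=r.
\]

Let $\varphi$ be an isometry minimizing $\sum_{\lambda\in K}|P(\lambda)-\varphi(\lambda)|^2$, and put $u(\lambda)=\varphi^{-1}(P(\lambda))-\lambda$. Then $\|u\|\le Ct$, and by minimality $u$ is orthogonal to all trivial flexes. Since $K$ is rigid, $\|u\|\le C\max|[\lambda,\mu]|$, the maximum being over pairs at distance $r$. For such pairs
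\[
|P(\lambda)-P(\mu)|^2-r^2=2[\lambda,\mu]+|u(\lambda)-u(\mu)|^2.
\]
Hence $\|u\|\le C(\eta+\|u\|^2)$. These constants do not depend on $t$, so for small enough $t$ we get $\|u\|\le C\eta$. Since $P(0)=0$, the map $P$ is within $C\eta$ of the orthogonal map $\varphi-\varphi(0)$. Its domain contains $\Lambda\cap B(0,\rho)$ and its image contains $S\cap B(0,\rho)$, so $\eps(0)\le C\eta$.
\end{proof}

\subsection{A lower bound for the deficiency}

Write $w(x)=e^{-|x|^2/s^2}$ and $\kappa(x)=(1+|x|)^{-4d}$. In this subsection, $o(1)$ denotes a quantity that tends to 0 as $s\to\infty$, uniformly in $S$.

\begin{prop}\label{prop:lower}
$\displaystyle\delta_s(S)\ge c\sum_{x\in S}\eps(x)w(x)-o(1)$.
\end{prop}

The difficulty is that $S_s$ has order $s^d$, while the error must tend to zero. We will arrange that every error term is either negligible or a small multiple of the weighted distortion.

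\begin{lem}\label{lem:slow}
Let $\alpha$ and $\beta$ be positive measures on $\RR^d$ that give mass at most $C$ to each unit ball. Then
\begin{align*}
\iint|w(x)-w(y)|\,\kappa(x-y)\,d\alpha(x)\,d\beta(y)&\le o(1)\Bigl(1+\int w\,d\beta\Bigr),\\
\iint w(x)\,\kappa(x-y)\,d\alpha(x)\,d\beta(y)&\le C\int w\,d\beta+o(1).
\end{align*}
\end{lem}

\begin{proof}
Since $\int\kappa(x-y)\,d\alpha(x)\le C$, the second bound follows from the first. If $|y|\le s^{5/4}$ and $|x-y|\le s^{1/2}$, then $|w(x)-w(y)|\le Cs^{-1/4}w(y)$, so these pairs contribute $o(1)\int w\,d\beta$. For the other pairs, bound the difference by $w(x)+w(y)$. Those with $|x-y|>s^{1/2}$ contribute $O(s^d\cdot s^{-3d/2})$. The rest have $|x|,|y|\ge s^{5/4}/2$ for large $s$, and they contribute a Gaussian tail that is $o(1)$.
\end{proof}

\begin{lem}\label{lem:G}
For $d=8,24$ we have $|G(z)|\le C\sum_{y\in S}\eps(y)\kappa(z-y)$.
\end{lem}

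\begin{proof}
Choose $x\in S\cap B(z,r)$ and a frame $Q$ at $x$, and let $L=x+Q\Lambda$. Then
\[
G(z)=\sum_{y\in S}g(z-y)-\sum_{y\in L}g(z-y).
\]
Match a point of $S$ with a point of $L$ when their distance is less than $r/2$; no point has two partners. Put $N=5d+3$ and $t_k=\dist_{x,k}(S,L)$, and consider a point $y$ of either set with $k-1\le|y-x|\le k$. If $y$ is matched, its pair contributes at most $Ct_kk^{-N}$ in absolute value, by the decay of $\nabla g$. If it is not, then $t_k\ge r/2$, and the same bound holds for its own term. By Lemma~\ref{lem:frames}(b),
\[
|G(z)|\le C\sum_{k\ge1}k^{d-N}t_k\le C\sum_{k\ge1}k^{-4d-1}\sum_{y\in S\cap B(x,k+r)}\eps(y).
\]
Now exchange the order of summation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $X=\sum_{x\in S}\eps(x)w(x)$ and $Y=\sum_{x\in S}\En(x)w(x)$. Lemmas~\ref{lem:coercive} and~\ref{lem:slow} give $X\le CY+o(1)$. It is therefore enough to prove
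\begin{equation}\label{eq:goal}
\delta_s(S)\ge cY-o(1)(1+X).
\end{equation}

\emph{Dimension 2.} By fact~(\ref{f:poisson}), and because the Voronoi cells tile the plane,
\[
\delta_s(S)=Y+\sum_{x\in S}\int_{V_x}(w(z)-w(x))\,dz+o(1).
\]
Let $H_x$ be the Voronoi cell of $x$ in $x+Q\Lambda$, where $Q$ is a frame at $x$. The symmetric difference of $V_x$ and $H_x$ has area at most $C\eps(x)$. Indeed, both cells lie in $B(x,r)$, and when $\eps(x)$ is small $V_x$ is cut out by six neighbors within $\eps(x)$ of the points of $x+Q\Phi$. In particular $\En(x)\le C\eps(x)$.

Let $m_j(x)$ be the maximum of $|\nabla^jw|$ on $B(x,r)$. By Taylor's theorem and the sixfold symmetry of $H_x$, there is a constant $c_0$ such that
\[
\int_{V_x}(w(z)-w(x))\,dz=c_0\Delta w(x)+O\bigl(\eps(x)m_1(x)+m_3(x)\bigr),
\]
where $\Delta$ is the Laplacian. Moreover,
\[
\Delta w(x)=\int_{V_x}\Delta w(z)\,dz+O\bigl(\eps(x)m_2(x)+m_3(x)\bigr).
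\]
Sum over $x\in S$. We have $\int_{\RR^2}\Delta w=0$ and $\sum m_3(x)=O(1/s)$. Also $m_1(x)+m_2(x)=o(1)w(x)$ uniformly for $|x|\le s^{5/4}$, while the sum of $m_1+m_2$ over the remaining points is $o(1)$. So $\delta_s(S)=Y+o(1)(1+X)$.

\emph{Dimensions 8 and 24.} Let $Z=\int w|G|$. Lemmas~\ref{lem:G} and~\ref{lem:slow} give $Z\le CX+o(1)$. Let $\sigma$ be the counting measure of $S$ minus Lebesgue measure, so that $G=g*\sigma$ and $\delta_s(S)=-\int w\,d\sigma+o(1)$.

Fix a real radial Schwartz function $h$ with $\hat g\hat h=1$ near the origin; thus $\int h=1$. The Fourier transform of $w-g*h*w$ is
\[
(\pi s^2)^{d/2}e^{-\pi^2s^2|\xi|^2}\bigl(1-\hat g(\xi)\hat h(\xi)\bigr),
\]
which tends to 0 in the Schwartz space. Hence
\begin{equation}\label{eq:first}
\delta_s(S)=-\int(h*w)\,G+o(1)=-\int wG+o(1)(1+Z).
\end{equation}
The last step is Lemma~\ref{lem:slow}, with $\alpha$ Lebesgue measure and $d\beta=|G(z)|\,dz$.

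Next apply the same lemma with the same $\beta$, taking $\alpha$ to be the counting measure of $S$. By the definition of $G$ and by \eqref{eq:gG},
\begin{align*}
\int wG^2+\int wG&=\sum_{x\in S}\int w(z)G(z)g(z-x)\,dz\\
&=\sum_{x\in S}w(x)\,(g*G)(x)+o(1)(1+Z)\\
&=-\sum_{x\in S}w(x)p(x)+o(1)(1+Z).
\end{align*}
Combining this with \eqref{eq:first} gives
\[
\delta_s(S)=\int wG^2+\sum_{x\in S}w(x)p(x)+o(1)(1+X).
\]
Finally, $\sum_{x\in S}w(x)\int_{B(x,r)}G^2\le C\int wG^2+o(1)$ by Lemma~\ref{lem:slow}, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Integrality}

\begin{prop}\label{prop:integer}
Suppose $\sum_{x\in S}\eps(x)<\infty$. Then there are a copy $L$ of $\Lambda$, finite sets $A\subset L$ and $A'\subset S$, and a bijection $L\setminus A\to S\setminus A'$ with displacement tending to $0$ at infinity, such that $\delta_s(S)\to|A|-|A'|$.
\end{prop}

We use two elementary facts about functions on $\ZZ^d$, both of which need $d\ge2$. The first is a discrete form of Gagliardo's inequality. Write $\partial_iF(z)=F(z+e_i)-F(z)$.

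\begin{lem}\label{lem:discrete}
Let $F:\ZZ^d\to\CC$.
\begin{enumerate}
\item[(a)] If $F$ tends to $0$ at infinity and each $\partial_iF$ is in $\ell^1$, then $F\in\ell^2$.
\item[(b)] If each $\partial_iF$ tends to $0$ at infinity and $\partial_i\partial_jF\in\ell^1$ for $i\ne j$, then $F$ has a limit at infinity.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The number $|F(z)|^2$ is at most the product of the total variations of $F$ on the lines through $z$ in directions $e_1$ and $e_2$. Summing over each plane parallel to $e_1$ and $e_2$, and then over these planes, gives $\|F\|_2^2\le\|\partial_1F\|_1\|\partial_2F\|_1$.

(b) Let $\tau(R)$ be the sum of $|\partial_i\partial_jF(z)|$ over $i\ne j$ and $\|z\|_\infty\ge R$, so that $\tau(R)\to0$. Consider a line in direction $e_i$ on which $|z_j|\ge R$ for some $j\ne i$. At each of its points, write $\partial_iF$ as a telescoping sum along the ray in direction $\pm e_j$ that leads away from the origin. This shows that the total variation of $F$ on the line is at most $\tau(R)$.

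A point with $|z_j|\ge R$ can be joined to $(R,\dots,R)$ along $d$ such lines, by changing the $j$th coordinate last. So $F$ has oscillation at most $2d\tau(R)$ on the set $\|z\|_\infty\ge R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integer}]
For each $z\in\ZZ^d$ choose $x_z\in S\cap B(z,r)$ and a frame $Q_z$ at $x_z$, and put $\eps_z=\eps(x_z)$. Each point of $S$ is chosen boundedly often, so $\sum\eps_z<\infty$. The word ``far'' will mean ``outside a large enough bounded set.''

\emph{Step 1: The frames converge.} By Lemma~\ref{lem:frames}(a), the cosets $Q_z\Gamma$ and $Q_{z'}\Gamma$ are within $C(\eps_z+\eps_{z'})$ of each other in $O(d)/\Gamma$ when $|z-z'|\le2$. Any two points outside a cube are joined by a self-avoiding lattice path outside that cube. So $Q_z\Gamma$ has a limit at infinity.

Replacing $\Lambda$ by an orthogonal image of itself, and each frame by a suitable member of its coset, we may assume that $Q_z\to I$. Since $\Gamma$ is finite, the element $\gamma$ in Lemma~\ref{lem:frames}(a) is then the identity for far $z$. Thus
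\begin{equation}\label{eq:Q}
\|Q_z-Q_{z'}\|\le C(\eps_z+\eps_{z'})\qquad(z\text{ far},\ |z-z'|\le2).
\end{equation}
Lemma~\ref{lem:discrete}(a), applied to the entries of $Q_z-I$, gives
\begin{equation}\label{eq:l2}
\sum_z\|Q_z-I\|^2<\infty.
\end{equation}

\emph{Step 2: The positions converge modulo $\Lambda$.} Put $u(z)=z-Q_z^{-1}(z-x_z)$. Let $z$ be far and $|z-z'|\le2$. Then $x_{z'}=x_z+Q_z\lambda+O(\eps_z)$ for some $\lambda\in\Lambda$, so \eqref{eq:Q} gives
\[
u(z')-u(z)=(I-Q_z^{-1})(z'-z)+\lambda+O(\eps_z+\eps_{z'}).
\]
Fix $\xi\in\Lambda^*$, and put
\[
F(z)=\exp(2\pi i\,\xi\cdot u(z)),\qquad
\zeta_j(z)=\exp\bigl(2\pi i\,\xi\cdot(I-Q_z^{-1})e_j\bigr).
\]
Up to errors bounded by a constant times $\sum_{|z'-z|\le2}\eps_{z'}$, we have for $j\ne k$
\[
\partial_jF=(\zeta_j-1)F,\qquad \partial_j\partial_kF=(\zeta_j-1)(\zeta_k-1)F.
\]
By \eqref{eq:l2} and Lemma~\ref{lem:discrete}(b), $F$ has a limit at infinity. Letting $\xi$ run through a basis of $\Lambda^*$, we see that $u(z)$ converges modulo $\Lambda$, say to $a$. So does $x_z$, because $x_z-u(z)=(Q_z^{-1}-I)(z-x_z)\to0$.

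Let $L=a+\Lambda$. Since $Q_z\to I$ and $\eps_z\to0$, we get $\dist_{x_z,\rho/2}(S,L)\to0$. The balls $B(x_z,\rho/2)$ cover $\RR^d$. So matching points at distance less than $r/2$ gives a bijection $y\mapsto y+U(y)$ from $L\setminus A$ to $S\setminus A'$, where $A$ and $A'$ are finite and $U$ tends to 0 at infinity. Set $U=0$ on $A$.

\emph{Step 3: Stretching along lattice lines is summable.} Let $b$ be one of the basis vectors $b_i$. For far $y\in L$, let $z$ be a nearest point of $\ZZ^d$. The partners of $y$ and $y+b$ lie in $B(x_z,\rho)$, so
\[
b+U(y+b)-U(y)=Q_z\lambda+O(\eps_z)
\]
for some $\lambda\in\Lambda$ of bounded length. As $U\to0$, $Q_z\to I$ and $\eps_z\to0$, we must have $\lambda=b$ for far $y$. Orthogonality of $Q_z$ gives $b\cdot(Q_z-I)b=-\frac12|(Q_z-I)b|^2$. Hence, by \eqref{eq:l2},
\begin{equation}\label{eq:stretch}
\sum_{y\in L}\bigl|b\cdot(U(y+b)-U(y))\bigr|<\infty.
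\end{equation}

\emph{Step 4: The displacement does not affect the count.} For $s\ge1$, the maximum $m_1(y)$ of $|\nabla w|$ on $B(y,r)$ is at most $Cs^{-1}e^{-|y|^2/(4s^2)}$, and
\[
\sum_{y\in L}|w(y+U(y))-w(y)|\le C\sum_{i=1}^d\sum_{y\in L}|b_i\cdot U(y)|\,m_1(y).
\]
Fix $i$ and split $L$ into lines $\ell=y+\ZZ b_i$. On each line $b_i\cdot U$ tends to 0 at both ends, so it is bounded in absolute value by its total variation $v(\ell)$. On each line we also have $\sum m_1\le C$ and $m_1\le C/s$. Therefore the contribution of $\ell$ is at most $Cv(\ell)$, and it tends to 0 as $s\to\infty$. By \eqref{eq:stretch}, $\sum_\ell v(\ell)<\infty$, so the whole sum tends to 0 by dominated convergence.

It follows that $L_s-S_s\to|A|-|A'|$. Since $\Lambda_s-L_s\to0$ by fact~(\ref{f:poisson}), the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Copies of $\Lambda$ have deficiency 0 by fact~(\ref{f:poisson}). Suppose first that $S$ is full. If $\sum\eps(x)=\infty$, then $\delta_s(S)\to\infty$ by Proposition~\ref{prop:lower} and monotone convergence. Otherwise Proposition~\ref{prop:integer} shows that $\delta_s(S)$ tends to an integer, and gives the stated description of $S$. By Proposition~\ref{prop:lower}, this integer is at least $c\sum\eps(x)\ge0$. If it is 0, then $\eps$ vanishes on $S$, and $S$ is a copy of $\Lambda$ by Lemma~\ref{lem:frames}(b).

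An arbitrary packing $S$ lies in a full packing $S'$, and
\[
\delta_s(S)=\delta_s(S')+(S'\setminus S)_s\longrightarrow\delta(S')+|S'\setminus S|.
\]
All the assertions for $S$ now follow from those for $S'$.
\end{proof}

\section{Further thoughts}

\subsection{Uniformity}

The error in Proposition~\ref{prop:lower} does not depend on $S$. Consequently, in dimensions 2, 8, and 24,
\[
\sup_S\ \sum_{x\in S}e^{-|x|^2/s^2}=(\pi s^2)^{d/2}+o(1),
\]
where the supremum is over all packings. So even a packing tailored to one large value of $s$ can beat $\Lambda$ by at most a vanishing fraction of a sphere. We do not know whether $\Lambda$ attains the supremum exactly for all large $s$, as the winner does in Theorem~\ref{thm:exist}.

\subsection{The growth rate of periods}

We have not tried to make $M$ small in Theorem~\ref{thm:long}, and the best constant in the exponent remains open. We also do not know whether exponential periods occur when $D$ is the set of positive differences of a finite set, which is the case that corresponds to packing $\NN$ with translates of one body.

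\bigskip

\noindent{\bf References}

\medskip\noindent
[Ab] Aaron Abrams, Henry Landau, Zeph Landau, Jamie Pommersheim, James Propp, and Alexander Russell, ``Germ order for one-dimensional packings'', arXiv:1807.06495.

\medskip\noindent
[Bl] David Blackwell, ``Discrete dynamic programming'', {\it Ann.\ Math.\ Statist.} {\bf 33} (1962), 719--726.

\medskip\noindent
[BRR] K\'aroly J.\ B\"or\"oczky, Danylo Radchenko, and Jo\~ao P.\ G.\ Ramos, ``A quantitative stability result for the sphere packing problem in dimensions 8 and 24'', arXiv:2303.07908.

\medskip\noindent
[CG] David G.\ Cantor and Basil Gordon, ``Sequences of integers with missing differences'', {\it J.\ Combin.\ Theory Ser.\ A} {\bf 14} (1973), 281--287.

\medskip\noindent
[Ca] James M.\ Carraher, David Galvin, Stephen G.\ Hartke, A.\ J.\ Radcliffe, and Derrick Stolee, ``On the independence ratio of distance graphs'', arXiv:1401.7183.

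\medskip\noindent
[CCV] Alex Cohen, Henry Cohn, and Maryna Viazovska, ``The stealthiest particle configurations in 8 and 24 dimensions'', arXiv:2609.03121.

\medskip\noindent
[CE] Henry Cohn and Noam Elkies, ``New upper bounds on sphere packings I'', {\it Ann.\ of Math.} {\bf 157} (2003), 689--714.

\medskip\noindent
[CJKT] Henry Cohn, Yang Jiao, Abhinav Kumar, and Salvatore Torquato, ``Rigidity of spherical codes'', {\it Geom.\ Topol.} {\bf 15} (2011), 2235--2273.

\medskip\noindent
[CKMRV] Henry Cohn, Abhinav Kumar, Stephen D.\ Miller, Danylo Radchenko, and Maryna Viazovska, ``The sphere packing problem in dimension 24'', {\it Ann.\ of Math.} {\bf 185} (2017), 1017--1033.

\medskip\noindent
[CS] J.\ H.\ Conway and N.\ J.\ A.\ Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\medskip\noindent
[FT] L\'aszl\'o Fejes T\'oth, {\it Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.

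\medskip\noindent
[Pr1] James Propp, ``One-dimensional packing: maximality implies rationality'', arXiv:1704.08785.

\medskip\noindent
[Pr2] James Propp, ``A macro-meso-microscopic view of disk packing'', colloquium slides, Brown University, 2018; \url{http://jamespropp.org/brown18a.pdf}.

\medskip\noindent
[Th] Florian Theil, ``A proof of crystallization in two dimensions'', {\it Comm.\ Math.\ Phys.} {\bf 262} (2006), 209--236.

\medskip\noindent
[Vi] Maryna Viazovska, ``The sphere packing problem in dimension 8'', {\it Ann.\ of Math.} {\bf 185} (2017), 991--1015.

\end{document}
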